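\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\OIP}{\mathsf{oneway\mbox{-}IP}}
\newcommand{\cs}{\mbox{\rm cons-space}}
\newcommand{\ls}{\mbox{\rm log-space}}
\newcommand{\bits}[1]{\langle #1\rangle\mbox{\rm -random-bits}}
\newcommand{\ins}[1]{\mathtt{#1}}
\newcommand{\FF}{\mathbb{F}}

\title{Finite state verifiers with up to logarithmic randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say and Yakary{\i}lmaz showed that finite state verifiers with a constant number of private coins verify exactly $\NL$. We determine the power of these machines for every logspace computable budget $r(n)\le\log n$: with $r+O(1)$ coins, they verify exactly $\NSPACE(2^r(\log n-r+1))$. The additive term is a fixed constant on honest certificates, and has an exponentially decaying tail against every prover. In particular, $\log n+O(1)$ coins characterize the context-sensitive languages. For one-way systems with perfect completeness, no larger number of coins helps. The tail cannot be removed: if the budget must be respected on every computational path, the class remains $\NL$ for all sublinear budgets, and contains all context-sensitive languages for a linear one.
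\end{abstract}

\section{Introduction}

A few private coins greatly increase the power of a finite automaton to check proofs. Say and Yakary{\i}lmaz \cite{SY14} proved that
\begin{equation}\label{eq:sy}
\OIP(\cs,\mbox{cons-random-bits})=\NL=\IP_w(\ls,\mbox{cons-random-bits}),
\end{equation}
and asked about finite state verifiers with logarithmically many coins. Later work has studied error reduction with constantly many coins \cite{GS22,Ge26}, and the addition of polynomially many public coins \cite{GS25}. With unlimited randomness, finite state verifiers can check linear-space computations, but the protocol of Dwork and Stockmeyer \cite{DS92} keeps tossing coins throughout a simulation that may be exponentially long. We know of no earlier result showing that a sublinear number of coins takes finite state verifiers beyond $\NL$.

We extend Equation \ref{eq:sy} to a tradeoff that is exact up to an additive constant in the number of coins. Let $\langle r\rangle$ denote a budget of $r(n)+O(1)$ coins, where the excess over $r(n)$ has an exponentially decaying tail for all inputs and provers. For every logspace computable $r$ with $0\le r(n)\le\log n$, we prove
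\[
\OIP(\cs,\bits r)=\NSPACE\bigl(2^r(\log n-r+1)\bigr)=\IP_w(\cs,\bits r).
\]
The two ends of this range are $\NL$ and the context-sensitive languages. Within it, any increase of the budget that tends to infinity, however slowly, enlarges the class. Logarithmic work space adds nothing as long as $r\le(1-\Omega(1))\log n$. The question of \cite{SY14} has two different answers: $\IP(\cs,\mbox{log-random-bits})$ equals $\NL$ if coins are counted in the worst case, and contains $\mathsf{PSPACE}$-complete languages if they are counted in expectation.

We use the head-checking method of \cite{SY14}, together with fingerprints of configurations, which are familiar from work on logspace verifiers \cite{Li90,CL95}. The main difficulty is that our verifier cannot count to $r(n)$. The prover must tell it when to stop tossing coins, and may lie. We overcome this with a sampling procedure in which distinct coin sequences never lead to the same configuration, and the coins that form the sample also serve to check that few configurations are occupied.

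Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:main} proves the tradeoff. Expected and worst-case budgets are treated in Section \ref{sec:count}, and unlimited budgets in Section \ref{sec:unlimited}. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{SY14}. A verifier has fair private coins and a two-way head on a read-only input of length $n$, placed between end-markers that we may assume to be distinct. It exchanges symbols from a finite alphabet with a prover, whose replies depend only on the input and the communication so far. A constant-space verifier keeps all its memory in its finite control. In a \emph{one-way} system, the replies form an infinite string that depends only on the input, called the \emph{certificate}.

A verifier has \emph{strong error} $\varepsilon$ for $L$ if some prover makes it accept each member of $L$ with probability at least $1-\varepsilon$, and it rejects each nonmember with probability at least $1-\varepsilon$ against every prover. For \emph{weak error} $\varepsilon$, the second condition only requires that nonmembers be accepted with probability at most $\varepsilon$. The classes $\IP(\cdots)$ and $\IP_w(\cdots)$ require some strong, respectively weak, error $\varepsilon<\frac12$, under the listed restrictions. \emph{Perfect completeness} means that members are accepted with probability 1. As in Equation \ref{eq:sy}, no time bound is imposed.

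We write $[m]=\{0,\ldots,m-1\}$. Logarithms are binary, and $\log n$ abbreviates $\lceil\log_2(n+2)\rceil$ when $n$ is the input length. A function of $n$ is \emph{logspace computable} if it can be computed from $1^n$ in space $O(\log n)$. Such a function $r$ is \emph{admissible} if its values are integers with $0\le r(n)\le\log n$. We put
\[
s_r(n)=2^{r(n)}(\log n-r(n)+1).
\]
This function is space constructible, and $\log n\le s_r(n)=O(n)$.

A verifier \emph{uses $\langle r\rangle$ random bits} if there is a constant $c$ such that, for every input, every prover, and every integer $t\ge1$,
\begin{equation}\label{eq:tail}
\Pr[\mbox{more than $r(n)+ct$ coins are tossed}]\le2^{-t}.
\end{equation}
Nonhalting paths are included in this probability. The expected number of tosses is then at most $r(n)+2c$.

A \emph{generator} is a nondeterministic finite automaton with $k$ two-way input heads, each of whose transitions may print a symbol. We assume that $k\ge2$ is a power of two, that no transition moves a head beyond an end-marker that it scans, and that accepting transitions have all heads stationary on the left end-marker. Hartmanis' simulation of logarithmic space replaces each machine step by a finite routine, so it applies to machines with output in the following form.

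\begin{fact}[\cite{Ha72}]\label{fact:gen}
For every nondeterministic logspace machine with a write-only output tape, there is a generator whose accepting computations and infinite computations print, on each input, the same strings as the accepting computations and infinite computations of that machine, respectively.
\end{fact}

We regard each transition of a generator as a symbol, which lists the old and new states, the $k$ scanned symbols, the $k$ head movements, and the output. A \emph{trace} is a sequence of transitions that begins in the start state, has matching consecutive states, and either is infinite or ends by accepting. A finite control can check these conditions and read off the printed string. A trace is \emph{genuine} if it describes an actual computation on the input at hand.

To \emph{audit} a trace, a verifier with its head on the left end-marker tosses $\log k$ coins to choose $j\in[k]$. It moves its head as the trace says that head $j$ moves, and rejects if a reading claimed for that head is wrong.

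\begin{fact}[\cite{SY14}]\label{fact:audit}
An audit never rejects a genuine trace. It rejects any other trace with probability at least $1/k$.
\end{fact}

Indeed, it suffices to choose a head that is misreported in the first incorrect transition. Note that a completed audit leaves the head on the left end-marker. We also need the nondeterministic space hierarchy.

\begin{fact}[\cite{Im88,Sz88}]\label{fact:hier}
If $s,s'\ge\log n$ are space constructible and $s=o(s')$, then $\NSPACE(s)\subsetneq\NSPACE(s')$.
\end{fact}

\section{Verifiers with few coins and nondeterministic space}\label{sec:main}

We first turn a computation in space $s_r$ into a game in which a token, placed at random on one of $O(2^r)$ cells, is moved among $O(n)$ cells. We then show how a finite automaton can place and carry the token, and combine the two parts to obtain a verifier. The converse simulation comes last.

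\subsection{A token game}

We need a linear code of constant rate that can be computed in small space. The following is a standard concatenated code \cite{Fo66}; we give the proof for the sake of the space bound. Let $e_j$ denote the $j$th unit vector.

\begin{lem}\label{lem:code}
For each $\delta\in(0,1)$ there is an integer $a$ with the following property. For every $H=2^\rho$ with $\rho\ge8$, there is a linear map $E:\FF_2^b\to(\FF_2^a)^H$ with $b\ge\delta H/8$, such that at most $\delta H$ of the $H$ blocks of $E(z)$ are zero whenever $z\ne0$. The number $b$ and any specified block of $E(e_j)$ can be computed in space $O(\rho)$.
\end{lem}

\begin{proof}
Let $h$ be the least power of two with $h\ge\rho$, and put $\nu=\rho-\log h$ and $q=2^\nu$. Then $qh=H$. Since $\rho\ge8$, we have $\nu\ge5\rho/9$, and so $5h/18\le\nu\le h$. Fix a rational $\delta'$ with $0.9\,\delta\le\delta'\le\delta$.

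Interpret $z$ as a polynomial over $\FF_q$ of degree at most $\lfloor\delta'q/2\rfloor$, and list its $q$ values. This allows $b\ge\nu\delta'q/2\ge\delta H/8$. If $z\neq0$, at most $\delta q/2$ of the values are zero.

Fix $a>4/\delta$. For a uniformly random binary Toeplitz matrix $T$ of size $ah\times\nu$ and a fixed $y\ne0$, the vector $Ty$ is uniform. The probability that at least $\delta h/2$ of its $h$ blocks of $a$ bits vanish is at most $2^h2^{-a\delta h/2}<2^{-h}$. There are fewer than $2^h$ nonzero $y$, so some $T$ avoids this event for all of them. Apply the first such $T$ to each of the $q$ values. For $z\ne0$, the result has at most $(\delta q/2)h+q(\delta h/2)=\delta H$ zero blocks.

The matrix $T$ is described by $O(\rho)$ bits. Both $T$ and an irreducible polynomial defining $\FF_q$ can be found by exhaustive search in space $O(\rho)$, which also suffices for the arithmetic.
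\end{proof}

Given a finite or infinite sequence $f_1,f_2,\ldots$ of partial maps on a set of cells, say that cell $p$ \emph{survives} if $f_i(\cdots f_1(p)\cdots)$ is defined for every $i$.

\begin{lem}\label{lem:game}
Let $r$ be admissible, and let $\ell$ be logspace computable, with $1\le\ell\le\log n+1$ and $2^r\ell\ge\log n$. Let $L\in\NSPACE(2^r\ell)$ and $\delta\in(0,1)$. There is an integer constant $c_0$ such that the following holds for every logspace computable $\rho$ with $r+c_0\le\rho\le r+O(1)$.

Put $H=2^\rho$. There is a nondeterministic logspace machine $A$ that, on input $x$, prints the tables of a sequence of injective partial maps on $[U]$, where $H\le U=O(2^{r+\ell})$, such that
\begin{enumerate}
\item if $x\in L$, then all cells of $[H]$ survive in some accepting computation;
\item if $x\notin L$, then at most $\delta H$ cells of $[H]$ survive in any accepting or infinite computation.
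\end{enumerate}
\end{lem}

\begin{proof}
The bound $2^r\ell$ is constructible and at least $\log n$. So $L$ is recognized by a nondeterministic machine $M$ that has one binary work tape of length $O(2^r\ell)$ and halts on all paths. Encode its configurations by bit strings of a common length $O(2^r\ell)$. An encoding has a header of $O(\log n)$ bits, giving the state and both head positions, followed by the tape content. Let the initial configuration be encoded by the zero string.

Take $a$, $b$, and $E$ from Lemma \ref{lem:code}, and put $g=\lceil\ell/(2a)\rceil$. Since $gb\ge\delta2^{c_0}2^r\ell/(16a)$, an encoding fits in $gb$ bits if $c_0\ge8$ is large enough. Pad it with zeros to this length. For $z\in\FF_2^{gb}$ and $p\in[H]$, define $\varphi_p(z)\in\FF_2^{ag}$ by cutting $z$ into $g$ pieces, applying $E$ to each, and collecting the $g$ blocks with index $p$. Each $\varphi_p$ is linear, and
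\begin{equation}\label{eq:finger}
z\ne0\quad\Longrightarrow\quad|\{p\in[H]:\varphi_p(z)=0\}|\le\delta H.
\end{equation}
The cells are the triples $(p,y,y')\in[H]\times\FF_2^{ag}\times\FF_2^{ag}$, numbered so that $(p,0,0)$ receives the number $p$. Thus $U=H2^{2ag}\le H2^{\ell+2a}$.

In its $i$th iteration, $A$ guesses the header of a nonhalting configuration $C_i$, the scanned work tape bit, and an applicable transition of $M$ that keeps the heads within their tapes. It rejects if there is no such transition. It computes the header of the successor $C'_i$. Then it goes through the positions $j$ of the encodings and produces the $j$th bits $\beta$ and $\beta'$ of $C_i$ and $C'_i$. Each unscanned tape bit is guessed when it is reached, and is used for both configurations. For each $j$, it prints the permutation
\[
(p,y,y')\mapsto\bigl(p,\ y+\beta\varphi_p(e_j),\ y'+\beta'\varphi_p(e_j)\bigr).
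\]
Finally, it prints the partial map $(p,0,y')\mapsto(p,y',0)$, which is undefined when the middle component is nonzero. It accepts if $C'_i$ is accepting, and otherwise begins another iteration. Each iteration is finite and uses logarithmic space.

Put $C'_0=0$. By induction, a token that starts at $p$ and survives $i-1$ iterations is then at $(p,\varphi_p(C'_{i-1}),0)$. It survives iteration $i$ exactly when $\varphi_p(C'_{i-1}+C_i)=0$. If $x\in L$, then $A$ can follow an accepting computation of $M$, and every $p$ survives. If $x\notin L$, then $M$ has neither an accepting nor an infinite computation. Any such computation of $A$ therefore has $C_i\ne C'_{i-1}$ for some $i$, and Equation \ref{eq:finger} applies.
\end{proof}

\subsection{Placing and carrying the token}

Fix an admissible $r$ and an integer constant $c_0\ge0$. By Fact \ref{fact:gen}, there is a generator whose accepting computations print exactly the words $\ins{call}^i$ with $i\le2^r$. Let it have $k=2^\kappa$ heads, and put
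\[
W=2^{r+c_0+\kappa},\qquad\tau=\lfloor(r+c_0+\kappa)/\kappa\rfloor,\qquad\rho=\kappa\tau,\qquad H=2^\rho=k^\tau.
\]
Then $r+c_0<\rho\le r+c_0+\kappa$ and $H\le W<kH$. Using only the finite control, replace each printed symbol by an arbitrary word over $\{\ins{step},\ins{call}\}$ with at most $2^{c_0+\kappa}$ calls. This gives a $k$-head generator $I$ whose accepting computations print exactly the words over $\{\ins{step},\ins{call}\}$ with at most $W$ calls.

We now describe a finite state machine $F$ that reads a stream of instructions. Picture a circle of $N=2d(n+1)$ cells, where $d$ is any constant for which $N\ge H$ for all $n$. A pointer and a token both start at cell 0. The machine stores only the difference
\[
v=(\mbox{pointer position}-\mbox{token position})\bmod N.
\]
If $v=i(n+1)+w$ with $0\le w\le n$, it keeps $i$ in its control. Its head is on square $w$ if $i$ is even, and on square $n+1-w$ if $i$ is odd. It can thus increment $v$ modulo $N$, and test whether $v=0$. In that case its head is on the left end-marker.

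The token also has a \emph{mode}, which is \emph{waiting}, \emph{done}, or \emph{held}$_j$ for some $j\in[k]$. It is initially waiting. A held token always has $v=0$. The basic instructions are as follows, and have no effect in the cases not mentioned.
\begin{itemize}
\item $\ins{step}$: The pointer advances by one cell. A held token moves with it; for any other token, $v$ is incremented.
\item $\ins{lift}$: A waiting token with $v=0$ becomes held$_0$.
\item $\ins{drop}_j$: If the token is already done and $v=0$, reject. A token that is held$_j$ becomes done.
\item $\#$: If the token is done, it becomes waiting. Otherwise, reject.
\end{itemize}
There is one compound instruction, the \emph{inspection}. It consists of a marker followed by a trace of $I$, whose printed $\ins{step}$ symbols advance the pointer. The action of $F$ depends on its situation at the marker.
\begin{itemize}
\item If the token is held, $F$ rejects.
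\item If the token is waiting and $v=0$, then $F$ is an \emph{inspector}. It tosses $\kappa$ coins to choose $j\in[k]$, and audits head $j$ of the trace. If the audit is completed, the token becomes held$_j$, with $v=0$.
\item Otherwise, $F$ is a \emph{bystander}. It executes the printed steps. At the end of the trace, it rejects unless it had $v=0$ at one of the printed calls.
\end{itemize}
A stream consists of a \emph{sampling part}, in which $\ins{lift}$ is forbidden, possibly followed by a separator and a \emph{playing part}, in which inspections are forbidden. The machine rejects at any syntax error. It tosses coins only as an inspector.

\begin{lem}\label{lem:sample}
The machine $F$ has the following properties.
\begin{enumerate}
\item There is an always halting nondeterministic logspace machine $B$ that has an accepting computation on every input. Each of its accepting computations prints a sampling part on which $F$ never rejects, tosses exactly $\rho$ coins, and ends with the token waiting at a uniformly random cell of $[H]$.
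\item $F$ uses $\langle r\rangle$ random bits, with a constant that does not depend on the stream.
\end{enumerate}
\end{lem}

\begin{proof}
Divide the sampling part into \emph{stages}, each ending with $\#$.

(1) The machine $B$ keeps track of the pointer, and can bring it to any cell by printing steps. It prints $\tau$ stages. In stage $t$, it does the following for each $p\in[k^{t-1}]$, and then prints $\#$.
\begin{quote}
Bring the pointer to $p$. Print an inspection whose trace is genuine and takes the pointer once around the circle, with one call at each cell of $[H]$. Then, for each $j\in[k]$, bring the pointer to $kp+j$ and print $\ins{drop}_j$.
\end{quote}
The required trace exists because $H\le W$. A shortest one has polynomial length, since it does not repeat a configuration of $I$ between two printed symbols. So $B$ can produce it by simulating $I$ nondeterministically under a polynomial clock, rejecting if the output is wrong or the time runs out.

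Suppose that the token starts stage $t$ at $p\in[k^{t-1}]$. Then $F$ is an inspector exactly once, and the token is dropped at $kp+j$ for a uniform $j$. During all other inspections the token is in $[H]$, so its cell is called. The drops of a stage are at distinct cells, so none causes rejection. By induction, the token is uniform on $[k^t]$ after stage $t$.

(2) Fix an input and an arbitrary stream. At a point between two instructions of the sampling part, call a coin string \emph{alive} if $F$ can reach that point having tossed exactly that string. We claim that
\begin{equation}\label{eq:inj}
\mbox{distinct strings alive at the same point have distinct pairs (mode, $v$).}
\end{equation}
This holds at the start. Each of $\ins{step}$, $\ins{drop}_j$, and $\#$ acts injectively on the pairs that it does not reject. In an inspection, all bystanders keep their modes and have the same number added to $v$. At most one alive string is an inspector, and its surviving extensions receive distinct held modes, which no bystander has. This proves the claim.

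Let $\sigma_t$ be the probability that $F$ completes $t$ stages of the sampling part. The machine is an inspector at most once in any stage, finished or not, and exactly once in each stage that it completes. Every string alive during stage $t$ therefore has probability at most $k^{-(t-1)}$. If the stream does not have $t$ complete, syntactically correct stages, then $\sigma_t=0$. Otherwise there are two cases.

Suppose that stage $t$ contains an inspection with a genuine trace. This trace has at most $W$ calls, so a bystander can pass it from at most $W$ initial values of $v$, in each of two modes. By (\ref{eq:inj}), at most $2W+1$ of the strings alive just before this inspection can get past it, counting the inspector. Hence
\[
\sigma_t\le3Wk^{-(t-1)}\le3k^{\tau+2-t}.
\]
Suppose instead that no inspection in stage $t$ has a genuine trace. To complete the stage, $F$ must audit one of these traces with fresh coins. Fact \ref{fact:audit} gives
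\[
\sigma_t\le(1-1/k)\,\sigma_{t-1}.
\]
For $u\ge1$, apply these bounds to the stages $\tau+u+1,\ldots,\tau+2u$. Since $\sigma_t$ is nonincreasing and $k\ge2$,
\[
\sigma_{\tau+2u}\le\max\{3k^{1-u},(1-1/k)^u\}\le3k(1-1/k)^u.
\]
Tossing more than $\rho+2\kappa u$ coins requires completing $\tau+2u$ stages. As $\rho=r+O(1)$, Equation \ref{eq:tail} follows for a suitable $c$.
\end{proof}

\subsection{The verifier}

\begin{lem}\label{lem:lower}
Let $r$ be admissible, $L\in\NSPACE(s_r)$, and $0<\varepsilon<\frac12$. Then $L$ has a one-way system with a finite state verifier that uses $\langle r\rangle$ random bits, has perfect completeness, and has weak error $\varepsilon$. On honest certificates, every path tosses at most $r+O(1)$ coins. Moreover, there is a constant $\eta>0$ such that every nonmember is rejected with probability at least $\eta$ on every certificate.
\end{lem}

\begin{proof}
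Apply Lemma \ref{lem:game} with $\ell=\log n-r+1$ and $\delta=\varepsilon/2$ to obtain $c_0$. The preceding subsection supplies $\rho$, which does not depend on $d$. For this $\rho$, Lemma \ref{lem:game} supplies $A$, with $U=O(2^{r+\ell})=O(n+1)$. Choose $d$ so that $N\ge U$ for all $n$. This fixes $F$ and $B$.

Consider a logspace machine that runs $B$, prints the separator if $B$ accepts, and then runs $A$, keeping track of the pointer throughout. It translates the table of each map $f$ as follows. For each pair $(p,f(p))$, it brings the pointer to $p$, prints $\ins{lift}$, brings the pointer to $f(p)$, and prints $\ins{drop}_0$. After the table it prints $\#$. Since $f$ is injective, these instructions take a token waiting at $p$ to a token waiting at $f(p)$ when $f(p)$ is defined, and make $F$ reject otherwise.

Let $G$ be the corresponding generator, with $k'$ heads. By Lemmas \ref{lem:game} and \ref{lem:sample}:
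\begin{itemize}
\item If $x\in L$, some finite genuine trace of $G$ prints a stream that $F$ never rejects.
\item If $x\notin L$, every genuine trace of $G$, finite or infinite, prints a stream that $F$ rejects with probability at least $1-\delta$.
\end{itemize}

Choose a power of two $m\ge2$ with $(1-1/k')^{\delta m-1}\le\varepsilon$. The verifier $V$ expects $m$ consecutive traces of $G$, and rejects at any syntax error. It privately selects one of the $m$ traces uniformly, and runs $F$ on the stream printed by that trace. It audits each of the others with fresh coins. It rewinds its head between traces, and accepts if it gets through all of them.

Apart from the coins of its single run of $F$, the verifier tosses at most $\log m+(m-1)\log k'$ coins. Lemma \ref{lem:sample} gives both randomness bounds. For $x\in L$, repeating a suitable genuine trace $m$ times yields acceptance with probability 1.

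Let $x\notin L$. A certificate can be accepted only if it begins with $m$ finite traces. If at most $\delta m$ of these are not genuine, the acceptance probability is at most $\delta+\delta=\varepsilon$. Otherwise, acceptance requires at least $\delta m-1$ traces that are not genuine to pass their audits. This has probability at most $\varepsilon$ by the choice of $m$.

It remains to bound the rejection probability. If the certificate does not begin with a trace, then a syntax error occurs at a finite position, and $V$ rejects with certainty. If it begins with a genuine trace, finite or infinite, then $V$ selects that trace and rejects with probability at least $(1-\delta)/m$. If it begins with any other trace, then $V$ audits that trace and rejects with probability at least $(1-1/m)/k'$. Let $\eta$ be the smaller of these two numbers.
\end{proof}

As in \cite{SY14}, an initial biased rejection converts this to a system that meets the strong definition.

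\begin{lem}\label{lem:strong}
For admissible $r$, $\NSPACE(s_r)\subseteq\OIP(\cs,\bits r)$.
\end{lem}

\begin{proof}
Take $V$ and $\eta$ from Lemma \ref{lem:lower}, and choose $i\ge2$ with $(\frac12+2^{-i})(1-\eta)<\frac12$. Use $i$ coins to reject with probability $\frac12-2^{-i}$, and otherwise run $V$. Members are accepted with probability $\frac12+2^{-i}$. Nonmembers escape rejection with probability at most $(\frac12+2^{-i})(1-\eta)$.
\end{proof}

\subsection{The converse}

The simulation in \cite{SY14} follows a separate copy of the verifier for each coin string. To match the space bound $s_r$, we record only how many copies are in each configuration.

\begin{lem}\label{lem:upper}
Let $V$ be a verifier with at most logarithmic space and weak error $\varepsilon<\frac12$ for $L$. Let $S\ge n+2$ be the number of its configurations, numbered in the natural way. Let $R\ge1$ be logspace computable. Suppose that, for each $x\in L$, some prover makes $V$ accept after at most $R$ tosses with probability greater than $\frac12$. Then $L$ belongs both to $\NSPACE(2^R\log(2+S/2^R))$ and to $\NSPACE(SR^2)$.
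\end{lem}

\begin{proof}
Include in a configuration the communication cell and whether a reply is pending. A configuration is then halting, deterministic, coin-tossing, or \emph{querying}, that is, awaiting a reply. A \emph{group} is a multiset of pebbles placed on configurations. Our algorithm starts with a counter at zero and one group of $2^R$ pebbles on the initial configuration. It processes a group by nondeterministically applying the following operations.
\begin{enumerate}
\item Remove a pebble. Increment the counter if it was on an accepting configuration.
\item Move a pebble from a deterministic configuration to its successor.
\item Take two pebbles from the same coin-tossing configuration, and put one on each successor.
\item If all pebbles are on querying configurations, partition the group according to the symbol sent. Guess and deliver one reply for each part. The parts become separate groups.
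\end{enumerate}
It accepts if no pebbles remain and the counter exceeds $2^{R-1}$.

Let $\mathrm{acc}_P(C)$ be the probability of acceptance from configuration $C$ when the prover follows strategy $P$ in the remaining communication. Define the value of a group $\mu$ as
\[
\sup_P\sum_C\mu(C)\,\mathrm{acc}_P(C).
\]
The counter plus the sum of the values of all groups never increases. For operations 1--3, this follows by considering each fixed $P$. For operation 4, the parts sent different symbols, so the guessed replies and any strategies for the parts combine into one strategy for the original group. If $x\notin L$, the sum is initially at most $\varepsilon2^R$, and the algorithm cannot accept.

If $x\in L$, fix a prover as in the statement. Its accepting runs with at most $R$ tosses form a finite tree. Push the pebbles down this tree, using that prover's replies and removing the pebbles that leave the tree. Pebbles in one group have the same transcript, so they need the same reply. A node reached after $j$ tosses receives $2^{R-j}$ pebbles. If it tosses a coin, then $j<R$, so its pebbles can be paired. The final counter is $2^R$ times the total probability of these runs, and the algorithm accepts.

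Store a group of $u\ge1$ pebbles by sorting their configuration numbers and writing the successive differences in a self-delimiting binary code. The differences sum to at most $S$. By concavity, the length is $O(\psi(u))$, where $\psi(u)=u\log(2+S/u)$ is increasing in $u$. Alternatively, the list of multiplicities takes $O(SR)$ bits. In either representation, an operation can be performed by rewriting the list with $O(\log S+R)$ additional space.

After operation 4, process all parts except a largest one by recursive calls. Then continue with the largest part without a new call. Each call receives at most half of its caller's pebbles. So the depth is at most $R$, and depth $i$ stores a constant number of groups, each with at most $2^{R-i}$ pebbles. The second representation gives total space $O(SR^2)$. For the first, we have
\[
\sum_{i=0}^R\psi(2^{R-i})\le\psi(2^R)\sum_{i\ge0}(i+1)2^{-i}=4\psi(2^R).
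\]
Both bounds also cover the counter and the additional work space.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
For every admissible $r$,
\[
\OIP(\cs,\bits r)=\NSPACE(s_r)=\IP_w(\cs,\bits r),
\]
where $s_r=2^r(\log n-r+1)$, and
\[
\OIP(\ls,\bits r)=\NSPACE(2^r\log n)=\IP_w(\ls,\bits r).
\]
All these classes coincide if $r\le(1-\alpha)\log n$ for a constant $\alpha>0$. The second line is a strictly larger class if $r=(1-o(1))\log n$.
\end{thm}

\begin{proof}
Given a verifier with weak error $\varepsilon<\frac12$ satisfying Equation \ref{eq:tail}, choose $t$ with $1-\varepsilon-2^{-t}>\frac12$. Apply Lemma \ref{lem:upper} with $R=r+\lceil ct\rceil$. The resulting space is $O(s_r)$ when $S=O(n)$, and $O(2^r\log n)$ when $S$ is polynomial. Together with Lemma \ref{lem:strong}, this proves the first line.

For the remaining inclusion in the second line, use Lemma \ref{lem:game} with $\ell=\log n$, $\delta=\frac14$, and $\rho=r+c_0$. A logspace verifier places the token with $\rho$ coins and keeps its cell number on the work tape. It runs $A$, taking the nondeterministic choices from the certificate. It rejects if a map is undefined at the token, and otherwise follows the decision of $A$. This has strong error $\frac14$.

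Finally, $s_r=\Theta(2^r\log n)$ if $r\le(1-\alpha)\log n$. If $r=(1-o(1))\log n$, then $s_r=o(2^r\log n)$, and Fact \ref{fact:hier} applies.
\end{proof}

When $r=0$, the machine $F$ can count its constantly many stages and refuse further ones. The coin bound then holds on every path, and we recover Equation \ref{eq:sy}. At the other end, $\NSPACE(n)$ is the class of context-sensitive languages \cite{Ku64}.

\begin{cor}\label{cor:csl}
Finite state verifiers that use $\langle\log n\rangle$ random bits verify exactly the context-sensitive languages.
\end{cor}

\begin{cor}\label{cor:hier}
If $r$ and $r'$ are admissible and $r'-r\to\infty$, then
\[
\IP_w(\cs,\bits r)\subsetneq\OIP(\cs,\bits{r'}).
\]
\end{cor}

\begin{proof}
Whenever $\Delta=r'-r\ge0$, we have $s_{r'}/s_r\ge2^\Delta/(\Delta+1)$. Apply Theorem \ref{thm:main} and Fact \ref{fact:hier}.
\end{proof}

\section{Other ways of counting coins}\label{sec:count}

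\subsection{Expected budgets}

Suppose that only the expected number of tosses is bounded, for all inputs and provers, and that constant factors in this bound are ignored. The form of Equation \ref{eq:sy} then persists throughout the sublogarithmic range.

\begin{thm}\label{thm:expected}
Let $r=o(\log n)$ be admissible. Verifiers with $O(r+1)$ expected tosses verify exactly
\[
\bigcup_{c\ge1}\NSPACE(2^{cr}\log n).
\]
This holds with constant or logarithmic space, one-way or two-way communication, and strong or weak error. For finite state verifiers with $O(\log n)$ expected tosses, each of the corresponding classes contains $\NSPACE(n)$ and is contained in $\NSPACE(n\log^2n)$.
\end{thm}

\begin{proof}
By Markov's inequality, the hypothesis of Lemma \ref{lem:upper} holds with $R$ a sufficiently large constant multiple of $r+1$, or of $\log n$, respectively. The two bounds of that lemma give the two upper bounds. For the first lower bound, apply Lemma \ref{lem:strong} to $\min\{cr,\lfloor\frac12\log n\rfloor\}$ for each integer $c$. This function is admissible, and equals $cr$ for large $n$. For the second, apply the same lemma to $\log n$.
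\end{proof}

\subsection{Worst-case budgets}

One might hope to strengthen Equation \ref{eq:tail} in Theorem \ref{thm:main} to a bound that holds on every path. This is impossible for finite state verifiers. It is observed in \cite{SY14} that a probabilistic finite automaton with a worst-case coin bound tosses only $O(n)$ coins. Crossing sequences \cite{He65} show that no growth rate between constant and linear is available.

\begin{lem}\label{lem:gap}
Suppose that a finite state verifier tosses $o(n)$ coins in the worst case over inputs of length $n$, provers, and coin outcomes. Then it tosses $O(1)$ coins in the worst case.
\end{lem}

\begin{proof}
Absorb the communication cell into the state set $Q$, and regard both coin outcomes and replies as nondeterministic choices. Every finite path from the initial configuration occurs with some prover, because different communication steps on the path have different transcripts. No reachable cycle of configurations contains a toss, since repeating it would violate the bound on that input. We can therefore remove all cycles from a finite path without changing its number of tosses.

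A path without cycles visits each square at most $|Q|$ times. Its crossing sequence at a boundary between squares, which lists the states entered on crossing that boundary, has length at most $2|Q|$. Let $K$ be the number of possible sequences of such length.

Suppose that such a path $\pi_1$ has more than $|Q|(K+2)$ tosses. Then tosses occur on more than $K$ squares other than the end-markers. Two of these squares have the same crossing sequence $\chi$ at their left boundaries. Cutting at these boundaries writes the input as $uyz$, with a toss inside $y$.

We construct a path $\pi_i$ on $uy^iz$ that has crossing sequence $\chi$ just after $u$, and at least $i$ tosses to the right of that boundary. Given $\pi_i$, interleave the pieces of $\pi_1$ lying to the left of its boundary after $uy$ with the pieces of $\pi_i$ lying to the right of its boundary after $u$. The crossing sequences agree, so all these pieces, in their original orders, form a path on $uy^{i+1}z$. This path has the properties required of $\pi_{i+1}$.

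Thus $i$ tosses are possible on an input of length $|uz|+i|y|$ for every $i\ge1$, contradicting the $o(n)$ bound.
\end{proof}

\begin{thm}\label{thm:worst}
Finite state verifiers with $o(n)$ tosses in the worst case verify exactly $\NL$, with either kind of communication and either kind of error. In particular, under worst-case counting,
\[
\IP(\cs,\mbox{\rm log-random-bits})=\NL.
\]
The range $o(n)$ is optimal: every language in $\NSPACE(n)$ has a one-way system with strong error below $\frac12$ whose finite state verifier tosses $O(n)$ coins in the worst case.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:gap} and Equation \ref{eq:sy}.

For the second, take $r=\log n$ in the proof of Lemma \ref{lem:lower}, and choose $d$ so that also $N\ge\rho+H$. Replace the sampling part of $F$ by one with two instructions, which use a stored bit $\beta$, initially 0. The instruction $\ins{flip}$ sets $\beta$ to a fresh coin and increments $v$. The instruction $\ins{push}$ adds $\beta$ to $v$. The machine rejects if $v$ would reach $N$ during this part, so it tosses at most $N$ coins on any path.

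Let $B$ print
\[
\ins{flip}\ \ins{push}^{1}\ \ins{flip}\ \ins{push}^{2}\ \ins{flip}\ \ins{push}^{4}\cdots\ins{flip}\ \ins{push}^{2^{\rho-1}}.
\]
This leaves $v$ uniform on $\{\rho,\ldots,\rho+H-1\}$. If we now regard the pointer as being at cell $\rho+H-1$, the token is waiting at a uniform cell of $[H]$. The completeness and soundness arguments of Lemmas \ref{lem:lower} and \ref{lem:strong} apply unchanged.
\end{proof}

\section{Verifiers with unlimited randomness}\label{sec:unlimited}

With two-sided weak error and unlimited coins, one-way finite state verifiers handle every recursively enumerable language \cite{CL89}. With perfect completeness, however, the tradeoff ends at $\log n$. The upper bound below is a subset construction of the kind used for blind alternation \cite{PR79} and almost-sure reachability in partially observable processes \cite{CDH10}.

\begin{thm}\label{thm:sat}
Suppose that $L$ has a one-way system with a finite state verifier, perfect completeness, and weak error below $\frac12$, with no bound on randomness. Then $L\in\NSPACE(n)$. Consequently, $L$ has such a system that uses only $\langle\log n\rangle$ random bits, with any desired positive weak error.
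\end{thm}

\begin{proof}
Fix an input $x$. Let $Z$ consist of the $O(n)$ querying configurations and two absorbing elements: $\top$ for acceptance, and $\bot$ for rejection or running forever without another query. The start of the computation gives a distribution on $Z$, and each certificate symbol induces a stochastic matrix on $Z$. Whether any of these probabilities is positive can be decided in space $O(\log^2n)$ by reachability tests. In particular, $\bot$ has positive probability exactly when, before the next query, the verifier can reach a configuration from which neither a query nor acceptance is reachable.

We claim that $x\in L$ if and only if there are finite words $u$ and $w$, with $w$ nonempty, such that the distributions after $u$ and $uw$ have the same support $X$, and $w$ takes every element of $X$ to $\top$ with positive probability.

Given such words, the certificate $uww\cdots$ is accepted with probability 1, because each copy of $w$ moves at least a fixed fraction of the remaining probability to $\top$. So $x\in L$. Conversely, take a certificate accepted with probability 1. Some support $X$ occurs after infinitely many of its prefixes; let $u$ be one of them. Each element of $X$ must reach $\top$ with positive probability within finitely many further symbols. A sufficiently late occurrence of $X$ therefore gives $w$.

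A nondeterministic machine can guess $u$ and $w$ symbol by symbol, storing $X$ and the current support as bit vectors. While guessing $w$, it also keeps a set $Y$, initially $X$. For each symbol, it replaces every element of $Y$ by one guessed successor of positive probability. It accepts if the final support is $X$ and $Y=\{\top\}$. This checks the claimed condition in linear space. The last assertion follows from Lemma \ref{lem:lower}.
\end{proof}

By Corollary \ref{cor:hier}, the budget $\log n$ in Theorem \ref{thm:sat} cannot be replaced by any admissible $r$ with $\log n-r\to\infty$.

\section{Open questions}\label{sec:open}

Table \ref{tab:summary} shows some instances of Theorems \ref{thm:main} and \ref{thm:worst}, with budgets rounded to integers.

\begin{table}[ht]
\centering
\caption{Languages verified by finite state machines with $r+O(1)$ coins.}
\label{tab:summary}
\smallskip
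\begin{tabular}{|l|l|c|}
\hline
$r(n)$ & with an exponential tail & in the worst case\\ \hline\hline
$0$ & $\NL$ & $\NL$\\ \hline
$\log\log n$ & $\NSPACE(\log^2n)$ & $\NL$\\ \hline
$\frac12\log n$ & $\NSPACE(\sqrt n\log n)$ & $\NL$\\ \hline
$\log n-\log\log n$ & $\NSPACE(n\log\log n/\log n)$ & $\NL$\\ \hline
$\log n$ & $\NSPACE(n)$ & $\NL$\\ \hline
\end{tabular}
\end{table}

Our finite state verifiers can have arbitrarily small weak error, but the strong error obtained in Lemma \ref{lem:strong} is only a constant below $\frac12$. Can every context-sensitive language be verified with $\langle\log n\rangle$ random bits and arbitrarily small strong error?

For $O(\log n)$ expected tosses, with two-way communication or two-sided error, Theorem \ref{thm:expected} leaves a factor of $\log^2n$ between the space bounds. Do $\langle2\log n\rangle$ random bits allow a finite state verifier to handle a language that is not context-sensitive?

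\end{document}
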